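\documentclass[11pt]{amsart}

\usepackage{amssymb, mathtools}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\setenumerate[0]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{stepsa}{Step}
\newtheorem{stepsb}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\Mod}{Mod}
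\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\RH{\widetilde{\HH}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\bbD{\mathbb{D}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\Symb[2]{\langle #1;#2\rangle}

\title[Top cohomology of the handlebody group]{The dualizing module and the top rational cohomology of the handlebody group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $g \geq 2$, the rational cohomology of the genus-$g$ handlebody group vanishes in its virtual
cohomological dimension $4g-5$.  To do so, we find an explicit finite generating set for its dualizing module.
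\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g \geq 2$ that bounds a handlebody $V$.  The {\em handlebody group}
$\cH_g$ consists of the elements of the mapping class group $\Mod(\Sigma_g)$ that extend over $V$.  It has infinite index
in $\Mod(\Sigma_g)$, and its action on $\pi_1(V) \cong F_g$ gives a surjection onto $\Out(F_g)$:
\[\Mod(\Sigma_g) \hookleftarrow \cH_g \twoheadrightarrow \Out(F_g).\]
Hirose \cite{Hirose} showed that its virtual cohomological dimension (vcd) is $4g-5$, the same as that of $\Mod(\Sigma_g)$.
Thus $\HH^k(\cH_g;\Q) = 0$ for $k > 4g-5$.  This paper concerns the degree $k = 4g-5$.

\subsection{Cohomology in the top degree}
A group may or may not have rational cohomology in its vcd, and the two neighbors of $\cH_g$ behave differently.

\begin{example}
Harer \cite{Harer} proved that the vcd of $\Mod(\Sigma_g)$ is $4g-5$.  Church--Farb--Putman \cite{CFP} and
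Morita--Sakasai--Suzuki \cite{MSS} proved that $\HH^{4g-5}(\Mod(\Sigma_g);\Q) = 0$.  This parallels a theorem of
Lee--Szczarba \cite{LeeSzczarba} for $\SL_n(\Z)$.
\end{example}

\begin{example}
Culler--Vogtmann \cite{CullerVogtmann} proved that the vcd of $\Out(F_g)$ is $2g-3$.  Here vanishing fails:
Bartholdi \cite{Bartholdi} found that $\HH^{11}(\Out(F_7);\Q) \neq 0$.
\end{example}

\subsection{Earlier work on the handlebody group}
Giansiracusa \cite{Giansiracusa} expressed the homology of $\cH_g$ in terms of graphs and the framed little discs operad.
This gives its rational cohomology a grading by weights.  Hainaut--Petersen \cite{HainautPetersen} proved that the top
weight cohomology of the moduli space of curves injects into $\HH^{\bullet}(\cH_g;\Q)$.  Together with the work of
Chan--Galatius--Payne \cite{CGP}, this shows that
\begin{equation}
\label{eqn:codimone}
\HH^{4g-6}(\cH_g;\Q) \neq 0 \quad \text{for $g=3$, for $g=5$, and for $g \geq 7$}.
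\end{equation}
Borinsky--Br\"{u}ck--Willwacher \cite{BBW} described the weight just below the top one, and Petersen--Wade
\cite{PetersenWade} proved that $\cH_g$ is a virtual duality group.  The number of weights grows with $g$, and to our
knowledge the following has remained open:

\begin{question}
\label{question:main}
Does $\cH_g$ have rational cohomology in its vcd?
\end{question}

\subsection{Main theorem}
We answer this in every genus:

\begin{maintheorem}
\label{maintheorem:vanish}
$\HH^{4g-5}(\cH_g;\Q) = 0$ for $g \geq 2$.
\end{maintheorem}

Combining this with \eqref{eqn:codimone} locates the end of the rational cohomology of $\cH_g$:

\begin{corollary}
If $g=3$, $g=5$, or $g \geq 7$, then the largest $k$ with $\HH^k(\cH_g;\Q) \neq 0$ is $k = 4g-6$.
\end{corollary}

\begin{remark}
Let $\cH_{g,1}$ and $\cH_g^1$ be the versions of $\cH_g$ that fix a point and a disc in $\Sigma_g$.  They are extensions of
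$\cH_g$ by the fundamental groups of $\Sigma_g$ and of its unit tangent bundle.  The top corner of the Hochschild--Serre
spectral sequence therefore gives
\[\HH^{4g-3}(\cH_{g,1};\Q) = \HH^{4g-2}(\cH_g^1;\Q) = 0 \quad \text{for $g \geq 2$}.\]
These degrees are again the vcds.
\end{remark}

\begin{remark}
Theorem \ref{maintheorem:vanish} is not a formal consequence of the vanishing theorem for $\Mod(\Sigma_g)$, and we do not
use that theorem.  Passing to a subgroup can create cohomology in the vcd.  For instance, Fullarton--Putman
\cite{FullartonPutman} found a great deal of it in the congruence subgroups of $\Mod(\Sigma_g)$.
\end{remark}

\subsection{Generators}
The group $\HH^{4g-5}(\cH_g;\Q)$ is the space of coinvariants of the {\em dualizing module}
\[\bbD = \HH^{4g-5}(\cH_g;\Q[\cH_g]).\]
Petersen--Wade \cite{PetersenWade} identified $\bbD$ with the homology of a complex of discs.  To compute its coinvariants
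we need explicit generators.  Call a partition of $2g+2$ points on a circle into pairs a {\em planar matching} if the
chords joining the pairs are disjoint.

\begin{maintheorem}
\label{maintheorem:generators}
For $g \geq 2$, the $\Q[\cH_g]$-module $\bbD$ is generated by classes $e_m$ indexed by the planar matchings $m$ of
$2g+2$ points.
\end{maintheorem}

The classes $e_m$ are defined in \S \ref{section:generators}.  They come from a theorem of Broaddus \cite{Broaddus}, which
says that the dualizing module of $\Mod(\Sigma_g)$ is cyclic.

\subsection{Our approach}
We follow the strategy that Himes--Miller--Nariman--Putman \cite{HMNP} used to prove a vanishing theorem for the Steinberg
module of $\Aut(F_n)$, which in turn builds on Bykovskii \cite{Bykovskii} and Church--Putman \cite{ChurchPutman}.  Their
generators are maximal nonseparating sphere systems.  Their relations come from augmented systems, in which one more sphere
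is added so as to cut off a simply connected piece.  They then kill the coinvariants using symmetries that act by $-1$.

Our generators are given by systems of $2g$ curves, and our relations by augmented systems of $2g+1$ curves.  In the most
important relation, the new curve cuts off a pair of pants together with two of the old ones.  The last step needs an
additional idea, since we have no symmetry that negates each $e_m$ separately.  Instead, we collect the images of many
$e_m$ in the coinvariants as the coefficients of a polynomial.  One family of relations says that a derivative of this
polynomial is negated by a reflection.  The other says that it is invariant under a translation.  These two symmetries are
incompatible unless the derivative is zero.

\subsection{Outline}
We realize $\bbD$ as a quotient of the Steinberg module of $\Mod(\Sigma_g)$ in \S \ref{section:dualizing}, and construct
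elements of the latter in \S \ref{section:classes}.  We prove Theorem \ref{maintheorem:generators} in
\S \ref{section:generators}.  The two families of relations occupy \S \ref{section:shuffle} -- \S \ref{section:pants}, and
\S \ref{section:mainproof} proves Theorem \ref{maintheorem:vanish}.

Throughout, we fix $g \geq 2$ and write $\Sigma = \Sigma_g$ and $G = \Mod(\Sigma_g)$ and $d = 4g-5$.  Homology has
$\Q$-coefficients unless we say otherwise.

\section{The dualizing module as a quotient of the Steinberg module}
\label{section:dualizing}

We first compare the dualizing modules of $G$ and $\cH_g$.

\subsection{Curves and meridians}
A {\em curve} is an isotopy class of essential simple closed curves on $\Sigma$.  The {\em curve complex} $\cC$ has the
curves as its vertices and the systems of disjoint curves as its simplices.  The {\em Steinberg module} is
$\St = \RH_{2g-2}(\cC)$.

If $V$ is a handlebody with boundary $\Sigma$, then a {\em meridian} of $V$ is a curve that bounds a disc in $V$.  We
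identify two handlebodies if they have the same meridians.  The group $G$ acts transitively on the set of handlebodies, and
the stabilizer $\cH(V)$ of $V$ is its handlebody group.

\begin{definition}
A simplex $\sigma$ of $\cC$ is {\em simple} if it cuts $\Sigma$ into pieces of genus $0$.  Let $\cS(V)$ be the poset of
simple simplices all of whose vertices are meridians of $V$.  Let $\cC_V$ be the subcomplex of $\cC$ consisting of the
simplices that have no face in $\cS(V)$.
\end{definition}

A simple simplex $\sigma$ lies in $\cS(V)$ for exactly one $V$.  The discs that it bounds cut $V$ into balls, so every curve
disjoint from $\sigma$ is also a meridian of $V$.  We will use the following consequence of the contractibility of disc
complexes, which goes back to McCullough \cite{McCullough}.

\begin{theorem}[{\cite{Giansiracusa, HainautPetersen}; see also \cite{PetersenWade}}]
\label{theorem:simple}
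The poset $\cS(V)$ is contractible.
\end{theorem}

\subsection{The thick part of Teichm\"{u}ller space}
Fix a small $\epsilon>0$, and let $W$ be the subspace of Teichm\"{u}ller space where all closed geodesics have length at least
$\epsilon$.  For a simplex $\sigma$ of $\cC$, let $W_{\sigma} \subset W$ be the subspace where the curves of $\sigma$ have
length exactly $\epsilon$.  The following facts are standard; see \cite{Harer} and \cite[\S 5--6]{Ivanov}.
\begin{itemize}
\item $W$ is a contractible oriented $(6g-6)$-manifold with corners.  The group $G$ acts on it properly and cocompactly,
preserving the orientation.
\item The $W_{\sigma}$ are the faces of $W$.  Each is contractible, and the stabilizer of $\sigma$ acts cocompactly on it.
The cover of $\partial W$ by the codimension-one faces has nerve $\cC$.
\item The trivial $\Q[G]$-module $\Q$ has a resolution of length $d$ by finitely generated projective modules.
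\end{itemize}
Fix a $G$-invariant triangulation of $W$ in which the faces are subcomplexes.

\subsection{Restriction to a handlebody}
Define $\bbD(V) = \HH_{2g-2}(\cC,\cC_V)$, and let
\[\rho_V\colon \St \longrightarrow \bbD(V)\]
be the natural map.

\begin{proposition}
\label{proposition:quotient}
Let $V$ be a handlebody and let $\cH = \cH(V)$.  Then:
\begin{enumerate}
\item There is an $\cH$-equivariant isomorphism $\bbD(V) \cong \HH^d(\cH;\Q[\cH])$.
\item The map $\rho_V$ is surjective.
\item $\HH^d(\cH;\Q)$ is isomorphic to the coinvariants $\bbD(V)_{\cH}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z \subset \partial W$ be the union of the $W_{\sigma}$ with $\sigma \in \cS(V)$.  This is a closed $\cH$-invariant
subcomplex.

\begin{stepsa}
The space $Z$ is contractible, and $\cH$ acts on it cocompactly.
\end{stepsa}

Cover $Z$ by the $W_{\sigma}$ and cover $\cS(V)$ by the subposets $\cS(V)_{\geq \sigma}$, where $\sigma \in \cS(V)$.  These
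covers have the same nerve, and in both of them all nonempty intersections are contractible.  Theorem \ref{theorem:simple}
thus implies that $Z$ is contractible.  Any element of $G$ that carries one element of $\cS(V)$ to another preserves $V$.
Hence $\cS(V)$ has finitely many $\cH$-orbits, and the $G$-stabilizer of each $\sigma \in \cS(V)$ lies in $\cH$.  This gives
cocompactness.

It follows that $\CC_{\bullet}(Z)$ is a resolution of $\Q$ by finitely generated projective $\Q[\cH]$-modules, and that
$\HH^d(\cH;\Q[\cH]) \cong \HH^d_c(Z)$.  Since the rational cohomological dimension of $\cH$ is at most $d$, the functor
$\HH^d(\cH;-)$ is right exact, and so $\HH^d(\cH;\Q) \cong \HH^d_c(Z)_{\cH}$.

\begin{stepsa}
The map $\rho_V$ can be identified with the restriction $\HH^d_c(W) \rightarrow \HH^d_c(Z)$.
\end{stepsa}

Poincar\'{e}--Lefschetz duality in $W$ and in the $(6g-7)$-manifold $\partial W$ identifies this restriction with the
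composition
\[\HH_{2g-1}(W,\partial W) \stackrel{\cong}{\longrightarrow} \RH_{2g-2}(\partial W) \longrightarrow
\HH_{2g-2}(\partial W, \partial W \setminus Z).\]
If $\sigma$ is not a simplex of $\cC_V$, then $W_{\sigma} \subset Z$.  If it is a simplex of $\cC_V$, then $Z$ meets
$W_{\sigma}$ only in its boundary, so $W_{\sigma} \setminus Z$ is contractible.  The nerve lemma therefore identifies the
homology of the pair $(\partial W,\partial W \setminus Z)$ with that of $(\cC,\cC_V)$, equivariantly.  This proves the step,
and with it (a) and (c).

\begin{stepsa}
The restriction $\HH^d_c(W) \rightarrow \HH^d_c(Z)$ is surjective.
\end{stepsa}

Let $P_{\bullet}$ be a resolution of $\Q$ of length $d$ by finitely generated projective $\Q[G]$-modules.  Choose a chain map
$\beta\colon \CC_{\bullet}(W) \rightarrow P_{\bullet}$ of resolutions.  Its restriction $\alpha$ to $\CC_{\bullet}(Z)$ is a
homotopy equivalence over $\Q[\cH]$.  Every class in $\HH^d_c(Z)$ is therefore represented by a cochain
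$\lambda \circ \alpha$, where $\lambda\colon P_d \rightarrow \Q$ is obtained from an $\cH$-linear map
$P_d \rightarrow \Q[\cH]$ by taking the coefficient of the identity.

Write $P_d$ as a summand of $\Q[G]^r$, and extend $\lambda$ by zero on a complement.  Decomposing $G$ into cosets splits
$\Q[G]^r$ into copies of $\Q[\cH]$.  On each copy, $\lambda$ is nonzero on only finitely many of the standard basis vectors.
The finitely generated module $\alpha(\CC_d(Z))$ lies in the sum of finitely many copies.  Let $\lambda'$ agree with
$\lambda$ on these copies and vanish on the others.  Then $\lambda'$ is nonzero on only finitely many standard basis vectors
of $\Q[G]^r$, so $\lambda' \circ \beta$ is a compactly supported cochain on $W$.  It is a cocycle because $P_{d+1} = 0$, and it
restricts to $\lambda \circ \alpha$ on $Z$.
\end{proof}

\subsection{Symbols}
Fix a handlebody $V_0$, identify $\cH_g$ with $\cH(V_0)$, and set
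\[A = \bbD(V_0)_{\cH_g} \cong \HH^d(\cH_g;\Q).\]

\begin{definition}
For a handlebody $V$ and $x \in \St$, choose $f \in G$ with $f(V) = V_0$.  Let $\Symb{V}{x} \in A$ be the image of
$\rho_{V_0}(f(x))$.
\end{definition}

This does not depend on $f$.  It is linear in $x$, it vanishes if $\rho_V(x) = 0$, and it satisfies
$\Symb{h(V)}{h(x)} = \Symb{V}{x}$ for all $h \in G$.

\section{Classes defined by families of curves}
\label{section:classes}

We next construct elements of $\St$ and relations among them.  The construction is a basepoint-free form of the one in
\cite{Broaddus}.

\subsection{Admissible families}
Let $a_1,\ldots,a_n$ be curves.  For a nonempty $I \subset \{1,\ldots,n\}$, let $\cC(I)$ be the full subcomplex of $\cC$
spanned by the curves that have geometric intersection number $0$ with $a_i$ for all $i \in I$.  The subfamily $I$
{\em fills} if $\cC(I)$ is empty.  If $I$ does not fill, then $\cC(I)$ is a cone.  Indeed, any boundary component of the
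subsurface filled by these curves is a cone point.

We will use the following test.  Choose any representatives of the curves in $I$ whose union is a graph $X$.  If $I$ fills,
then the components of $\Sigma \setminus X$ are discs, and hence
\begin{equation}
\label{eqn:filltest}
\HH_1(X) \longrightarrow \HH_1(\Sigma) \quad \text{is surjective}.
\end{equation}

\begin{definition}
A family of curves is {\em admissible} if no subfamily with fewer than $2g$ members fills.
\end{definition}

Let $a_1,\ldots,a_n$ be admissible, and let $\Delta$ be the simplex with vertices $1,\ldots,n$.  By the carrier lemma, there
is a map from the barycentric subdivision of the $(2g-2)$-skeleton of $\Delta$ to $\cC$ that takes each simplex
$I_0 \subset \cdots \subset I_k$ into $\cC(I_0)$.  It is unique up to homotopy.  If $n = 2g$, then this skeleton is the sphere
$\partial \Delta$, and we denote the image of its fundamental class by
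\[[a_1,\ldots,a_{2g}] \in \St.\]
This class depends on the order of the curves, but we do not orient the curves themselves.

\begin{lemma}
\label{lemma:basic}
These classes have the following properties.
\begin{enumerate}
\item They are alternating in the $a_i$, and $f([a_1,\ldots,a_{2g}]) = [f(a_1),\ldots,f(a_{2g})]$ for $f \in G$.
\item If $a_1,\ldots,a_{2g}$ do not fill, then $[a_1,\ldots,a_{2g}] = 0$.
\item If $a_1,\ldots,a_{2g+1}$ is admissible, then $\sum_{i} (-1)^i [a_1,\ldots,\widehat{a_i},\ldots,a_{2g+1}] = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate.  In (b), the carrier lemma extends the map over all of $\Delta$.  Part (c) is the image in $\cC$ of the
identity $\partial \partial \Delta = 0$.
\end{proof}

\subsection{Broaddus's generator}
A {\em chain} is a sequence of curves in which consecutive curves meet once and all other pairs are disjoint.  A chain of
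$2g$ curves is admissible by \eqref{eqn:filltest}, and $G$ acts transitively on such chains.

\begin{theorem}[{Broaddus \cite[Theorem 4.2]{Broaddus}}]
\label{theorem:broaddus}
If $a_1,\ldots,a_{2g}$ is a chain, then $[a_1,\ldots,a_{2g}]$ generates $\St$ as a $\Q[G]$-module.
\end{theorem}

\begin{remark}
Broaddus describes his generator by a chord diagram.  It is a system of $2g$ loops at a basepoint, of which only consecutive
ones cross there.  The class of this system in $\St$ is defined using Harer's map, which sends a proper subsystem to the
boundary of its regular neighborhood.  After forgetting the basepoint the loops form a chain, and Harer's map is carried
by the complexes $\cC(I)$.  So his class agrees with ours up to sign.
\end{remark}

\section{Generators for the dualizing module}
\label{section:generators}

We now determine the handlebodies that can detect Broaddus's generator.

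\subsection{Branched covers}
Regard $\Sigma$ as the double cover of the Riemann sphere $\widehat{\C}$ branched over real points
$x_1 < \cdots < x_{2g+1}$ and over $\infty$.  Let $\iota$ be the deck transformation.  If an arc joins two branch points and
avoids the others, then its preimage is a curve.  The preimages $a_i$ of the segments $[x_i,x_{i+1}]$ form a chain, and we
set
\[\phi = [a_1,\ldots,a_{2g}] \in \St.\]
Regard $\widehat{\C}$ as the boundary of hyperbolic $3$-space, in the upper half-space model.  A {\em matching} is a
partition of the $2g+2$ branch points into pairs.  Join the two points of each pair by a geodesic, which we call an {\em arc}
of the matching.  The matching is planar exactly when these arcs are disjoint, and they then form a trivial tangle in the
closed ball.

\begin{definition}
For a planar matching $m$, let $V_m$ be the double cover of the ball branched over the arcs of $m$.  This is an
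$\iota$-invariant handlebody with boundary $\Sigma$.
\end{definition}

\begin{lemma}
\label{lemma:pairing}
Let $V$ be the double cover of the ball branched over a trivial tangle whose endpoints are the branch points.  Then $V$
determines which endpoints are joined by the tangle.
\end{lemma}
\begin{proof}
The group $\HH_1(\Sigma;\F_2)$ is the group of even subsets of the branch points modulo complementation.  The preimage of an
arc in $\widehat{\C}$ corresponds to its two endpoints.  The strands of the tangle can be pushed to disjoint arcs in
$\widehat{\C}$, whose preimages are meridians.  Their classes span a subspace of dimension $g$, which must be the entire kernel
of $\HH_1(\Sigma;\F_2) \rightarrow \HH_1(V;\F_2)$.  The subsets lying in this kernel are thus the unions of joined pairs, and
those with two elements are the joined pairs themselves.
\end{proof}

\subsection{Support}
The next lemma is the reason that planar matchings appear.

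\begin{lemma}
\label{lemma:support}
If $V$ is a handlebody with $\rho_V(\phi) \neq 0$, then $V = V_m$ for a planar matching $m$.
\end{lemma}
\begin{proof}
An {\em interval} is a set $J = \{x_i,\ldots,x_j\}$ with $2 \leq |J| \leq 2g$.  Let $C_J$ be a round circle centered on the real
axis that surrounds $J$ and no other branch point.  Call a family $\cJ$ of intervals {\em laminar} if any two members are
nested or disjoint.  The circles of a laminar family can be made disjoint, so the components of their preimages span a
simplex $\sigma(\cJ)$ of $\cC$.  Let $\cR \subset \cC$ be the union of these simplices.

We claim that $\phi$ comes from $\RH_{2g-2}(\cR)$.  For a nonempty proper subset $I$ of $\{1,\ldots,2g\}$, let $\cR(I)$ be the
union of the $\sigma(\cJ)$ such that no circle of $\cJ$ crosses a segment $[x_i,x_{i+1}]$ with $i \in I$.  Then
$\cR(I) \subset \cC(I)$, and $\cR(I)$ shrinks as $I$ grows.  Let $J_0$ be the set of branch points in one component of
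$\bigcup_{i \in I} [x_i,x_{i+1}]$.  This is an interval.  Each member of a family $\cJ$ as above either contains $J_0$ or is
disjoint from it, so $J_0$ can be added to $\cJ$.  Hence $\cR(I)$ is a cone.  We can therefore use the carriers $\cR(I)$ to
construct $\phi$, which proves the claim.

Since $\rho_V(\phi) \neq 0$, the complex $\cR$ is not contained in $\cC_V$.  So there is a maximal laminar family $\cJ$ such
that $\sigma(\cJ)$ has a face in $\cS(V)$.  All curves of $\sigma(\cJ)$ are then meridians of $V$, and
$\sigma(\cJ) \in \cS(V)$.

The circles of $\cJ$ are dual to the interior edges of a planar trivalent tree whose $2g+2$ ends are the branch points.  Call
an edge {\em odd} if there is an odd number of ends on each side of it.  Each interior vertex meets zero or two odd edges.  The
odd edges thus form disjoint paths that join the ends in pairs, and this defines a planar matching $m$.  Each $J \in \cJ$
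contains at most one point whose partner lies outside $J$.  The hemisphere bounded by $C_J$ therefore meets the arcs of $m$ in
at most one point, so its preimage in $V_m$ consists of discs.  We conclude that $\sigma(\cJ) \in \cS(V_m)$, and hence that
$V = V_m$.
\end{proof}

\subsection{The generators}
For each planar matching $m$, choose $f_m \in G$ with $f_m(V_m) = V_0$ and define
\[e_m = \rho_{V_0}(f_m(\phi)) \in \bbD(V_0) \cong \bbD.\]

\begin{proof}[Proof of Theorem \ref{maintheorem:generators}]
By Proposition \ref{proposition:quotient} and Theorem \ref{theorem:broaddus}, the vector space $\bbD(V_0)$ is spanned by the
classes $\rho_{V_0}(f(\phi))$ with $f \in G$.  By Lemma \ref{lemma:support}, such a class is zero unless $f^{-1}(V_0) = V_m$ for
some $m$.  In that case $f = h f_m$ with $h \in \cH_g$, and the class is $h(e_m)$.
\end{proof}

For a matching $m$, define $c(m) \in A$ by
\[c(m) = \begin{cases} \Symb{V_m}{\phi} & \text{if $m$ is planar},\\ 0 & \text{otherwise}. \end{cases}\]
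For planar $m$ this is the image of $e_m$, so the $c(m)$ span $A$.

\section{Relations I: shuffles}
\label{section:shuffle}

Our first relations come from augmented families of $\iota$-invariant curves.  They are versions of the relations in the
Fox--Neuwirth cell structure on configuration space \cite{FoxNeuwirth}.

\subsection{Triangles}
In this section the $2g+1$ finite branch points need not be real.  Let $T \subset \C$ be an embedded tree whose vertices are
these points.  The preimages of any $k$ edges of $T$ form a graph with first Betti number $k$.  By \eqref{eqn:filltest}, the
preimages of the edges of $T$ are an admissible family.  An ordering of the edges thus gives a class $[T] \in \St$.

\begin{lemma}
\label{lemma:triangle}
Suppose that $e_1,e_2$ are edges of $T$, and that they form a triangle with a further arc $e_3$.  Assume that the interiors of
$e_3$ and of the triangle are disjoint from $T$.  Then
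\[[e_1,e_2,\ldots] = [e_1,e_3,\ldots] + [e_3,e_2,\ldots],\]
where each edge stands for its preimage and the dots stand for the other edges of $T$.
\end{lemma}
\begin{proof}
Consider $k$ edges of $T \cup e_3$ that include $e_1,e_2,e_3$.  Their preimages form a graph $X$ with first Betti number
$k+1$.  The triangle lifts to two discs, whose boundaries are independent in $\HH_1(X)$.  So the image of $\HH_1(X)$ in
$\HH_1(\Sigma)$ has dimension at most $k-1$.  By \eqref{eqn:filltest}, the family of all $2g+1$ curves is admissible, and a
subfamily of size $2g$ can fill only if it omits one of $e_1,e_2,e_3$.  Now apply Lemma \ref{lemma:basic}.
\end{proof}

\subsection{The shuffle relation}
Fix $r,r' \geq 1$ with $r+r' = 2g+1$.  Place $r$ {\em upper} branch points $u_1,\ldots,u_r$ from left to right on the line
$\operatorname{Im}(z) = 1$, and $r'$ {\em lower} branch points $v_1,\ldots,v_{r'}$ from left to right on the real line.  The space of
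such configurations is convex.  We use this to identify their branched covers.  The identifications are canonical up to isotopy
and $\iota$, and $\iota$ preserves every curve and handlebody in this section.

A {\em shuffle} $\pi$ is a total order on the $2g+1$ points that extends the orders on the two lines.  Let $\sgn(\pi)$ be its
sign relative to the {\em standard order} $u_1,\ldots,u_r,v_1,\ldots,v_{r'}$.  Slide the points along their lines until their real
parts are in the order $\pi$, and join consecutive points by segments.  Let $\phi_{\pi} \in \St$ be the class of this path, with
its edges ordered from left to right.

\begin{lemma}
\label{lemma:shuffle}
$\sum_{\pi} \sgn(\pi) \phi_{\pi} = 0$.
\end{lemma}
\begin{proof}
Let $\tau$ be a nonempty initial segment of a shuffle, with last point $b$.  Position the points of $\tau$ in order from left to
right, and position all others to the right of $b$.  Let $T_{\tau}$ be the tree consisting of the path through $\tau$ and two
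branches starting at $b$.  One branch runs through the remaining upper points and the other through the remaining lower
points.  Root $T_{\tau}$ at the first point of $\tau$.  Label each edge by its endpoint farther from the root, and order the edges
by the standard order of their labels.

If $u$ and $v$ are the first remaining upper and lower points, then Lemma \ref{lemma:triangle} for the triangle with vertices
$b,u,v$ gives $[T_{\tau}] = [T_{\tau u}] + [T_{\tau v}]$.  If one of the lines has no remaining points, then $T_{\tau}$ is the path of
the unique shuffle extending $\tau$.  Iterating, and then reordering the edges of each path from left to right, we get
\[[T_{u_1}] = \sum_{\pi \text{ starts with } u_1} \sgn(\pi) \phi_{\pi} \quad \text{and} \quad
[T_{v_1}] = (-1)^r \sum_{\pi \text{ starts with } v_1} \sgn(\pi) \phi_{\pi}.\]
The trees $T_{u_1}$ and $T_{v_1}$ are isotopic.  Their orderings differ by moving the edge $u_1 v_1$ past the $r-1$ upper edges.
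Thus $[T_{v_1}] = (-1)^{r-1} [T_{u_1}]$, and the two sums cancel.
\end{proof}

\subsection{Shuffling a matching}
Let $\mu$ be a pairing of the upper points, the lower points, and $\infty$.  For a shuffle $\pi$, listing the finite points in the
order $\pi$ turns $\mu$ into a matching $m_{\pi}$.

\begin{proposition}
\label{proposition:shuffle}
Assume that $\infty$ is paired with a lower point, that exactly one pair of $\mu$ consists of an upper and a lower point, and that
some $m_{\pi}$ is planar.  Then
\[\sum_{\pi} \sgn(\pi)\, c(m_{\pi}) = 0.\]
\end{proposition}
\begin{proof}
Join the pairs of $\mu$ by geodesics.  One of these lies over the open strip between the two lines, and each of the others lies
in the vertical plane over one of the lines.  Since some $m_{\pi}$ is planar, geodesics in the same vertical plane are disjoint.
So the geodesics form a tangle, and sliding the points along their lines changes it by an isotopy.

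Given $\pi$, position the points in the order $\pi$ and then lower the upper line onto the real line.  This carries $\phi_{\pi}$ to
$\phi$.  If $m_{\pi}$ is planar, then the geodesics stay disjoint throughout, and the tangle is carried to the arcs of $m_{\pi}$.  In
particular the tangle is trivial, so its branched cover is a handlebody $V$.  Moreover,
$\Symb{V}{\phi_{\pi}} = c(m_{\pi})$ whenever $m_{\pi}$ is planar.

If $m_{\pi}$ is not planar, then Lemma \ref{lemma:pairing} shows that $V$ is not carried to any $V_m$.  By Lemma
\ref{lemma:support}, we again have $\Symb{V}{\phi_{\pi}} = 0 = c(m_{\pi})$.  The proposition now follows from Lemma
\ref{lemma:shuffle}.
\end{proof}

\section{Relations II: pairs of pants}
\label{section:pants}

Our second relations come from augmenting a chain by a curve that need not be $\iota$-invariant.

\subsection{Leaves and gaps}
We now use planar matchings of every {\em genus} $h \geq 0$, meaning planar matchings of $x_1,\ldots,x_{2h+1},\infty$.  Such a
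matching has one arc ending at $\infty$ and $h$ {\em finite} arcs.  Its finite points divide the real line into {\em gaps}, which we
number $0,\ldots,2h+1$ from the left.  A {\em leaf} is a finite arc that joins two adjacent points.

Fix a planar matching $m$ of genus $g-1$.  For $0 \leq i \leq 2g-1$, let $m[i]$ be the planar matching of genus $g$ obtained by
inserting a new leaf in gap $i$.  Our goal in this section is the following.

\begin{proposition}
\label{proposition:pants}
We have
\[\sum_{i \text{ even}} c(m[i]) = 0 \quad \text{and} \quad \sum_{i \text{ odd}} c(m[i]) = 0.\]
\end{proposition}

\subsection{Chains with a tail}
The handlebody $V_m$, its involution $\iota$, and the standard chain $a_1,\ldots,a_{2g-2}$ on its boundary are defined in genus $g-1$
just as in \S \ref{section:generators}.

\begin{definition}
Let $1 \leq j \leq 2g-2$.  A {\em tailed chain of type $j$} consists of a handlebody $V$ with boundary $\Sigma$ and curves
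$b_1,\ldots,b_{2g-2},p,q$ such that:
\begin{itemize}
\item $q$ is a meridian of $V$ that is disjoint from the $b_i$;
\item $p$ meets each of $q$ and $b_j$ once, and is disjoint from the other $b_i$;
\item the handlebody obtained by cutting $V$ along the disc bounded by $q$ has an orientation-preserving homeomorphism to $V_m$
that takes each $b_i$ to $a_i$.
\end{itemize}
\end{definition}

The intersection graph of these $2g$ curves is a tree, so they are admissible by \eqref{eqn:filltest}.

\begin{lemma}
\label{lemma:tail}
The element $t_j = \Symb{V}{[b_1,\ldots,b_{2g-2},p,q]}$ of $A$ is the same for all tailed chains of type $j$.
\end{lemma}
\begin{proof}
We show that any two tailed chains of type $j$ differ by an element of $G$.  Cut along the disc bounded by $q$ and identify the
result with $V_m$.  The cut leaves two discs in $\partial V_m$, and $p$ becomes an arc joining them.  A small neighborhood of these
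discs and this arc is a disc that meets $a_1 \cup \cdots \cup a_{2g-2}$ in a single arc of $a_j$.  Up to isotopies that preserve the
chain, this configuration is determined by the component of $a_j \setminus \bigcup_{i \neq j} a_i$ that it crosses.  There are at most
two components, and if there are two then $\iota$ exchanges them.  Since $\iota$ preserves the orientation, the handlebody $V_m$, and
each $a_i$, we can match the two configurations by a homeomorphism of $V_m$.  Extend it over the $1$-handle that was cut.  The
extension matches the two curves $p$ up to a power of the Dehn twist about $q$.  This twist preserves the handlebody and the other
curves, so it can be used to correct the extension.
\end{proof}

Set $t_j = 0$ for $j$ outside the range $1 \leq j \leq 2g-2$.

\subsection{The augmented chain}
The following lemma implies Proposition \ref{proposition:pants}, since it makes both sums telescope.

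\begin{lemma}
\label{lemma:telescope}
For $0 \leq i \leq 2g-1$, we have $c(m[i]) = t_{i-1} - t_{i+1}$.
\end{lemma}
\begin{proof}
Let $V = V_{m[i]}$, and let $q$ be the curve of the standard chain that lies over the segment below the new leaf.  The preimage of a
small half-ball around this leaf is a $1$-handle whose co-core is bounded by $q$.  So $q$ is a meridian, and cutting $V$ along it
gives $V_m$.

If $i = 0$, then the standard chain has the form $q,p,b_1,\ldots,b_{2g-2}$.  Up to order it is a tailed chain of type $1$, and
reordering gives $c(m[0]) = -t_1$.  If $i = 2g-1$, then it has the form $b_1,\ldots,b_{2g-2},p,q$, and $c(m[i]) = t_{2g-2}$.  We can
therefore assume that $1 \leq i \leq 2g-2$.  Write the standard chain as
\[b_1,\ldots,b_{i-1},\ p,\ q,\ p',\ b_{i+1},\ldots,b_{2g-2}.\]
A regular neighborhood of $p \cup q \cup p'$ is a torus with two boundary components.  Let $w$ be one of them.  It meets each of
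$b_{i-1}$ and $b_{i+1}$ once (when these exist) and is disjoint from the rest of the chain.  The curves $w,p,p'$ bound a pair of pants.
Consider the augmented family
\begin{equation}
\label{eqn:augmented}
b_1,\ldots,b_{i-1},\ p,\ q,\ p',\ w,\ b_{i+1},\ldots,b_{2g-2}.
\end{equation}

\begin{stepsb}
The family \eqref{eqn:augmented} is admissible, and a subfamily of size $2g$ can fill only if it omits one of $p,p',w$.
\end{stepsb}

The intersection graph of \eqref{eqn:augmented} has at most one cycle, namely $b_{i-1},p,q,p',b_{i+1},w$.  When this cycle is present,
the curves $b_{i-1},q,b_{i+1}$ cut the pair of pants into two hexagons.  The boundary of either hexagon runs once around the cycle.  It
follows that if $X$ is the union of any subfamily, then the image of $\HH_1(X)$ in $\HH_1(\Sigma)$ is spanned by the homology classes of
the curves in that subfamily.  The classes of $w,p,p'$ are linearly dependent, so the step follows from \eqref{eqn:filltest}.

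\begin{stepsb}
We evaluate the resulting relation on $V$.
\end{stepsb}

The curves $p,p',w$ occupy positions $i$, $i+2$, and $i+3$ in \eqref{eqn:augmented}.  Omitting $w$ gives the standard chain.  Write
$B$ for the sequence $b_1,\ldots,b_{i-1},w,b_{i+1},\ldots,b_{2g-2}$.  Lemma \ref{lemma:basic} gives
\[\phi = [b_1,\ldots,b_{i-1},p,q,w,b_{i+1},\ldots] + [b_1,\ldots,b_{i-1},q,p',w,b_{i+1},\ldots] = [B,p,q] - [B,p',q].\]
The curve $w$ lies over a circle that surrounds the new leaf and its two neighboring branch points.  After cutting along $q$, the leaf
disappears and $w$ becomes parallel to the $i^{\text{th}}$ curve of the standard chain on $\partial V_m$.  So $B$ becomes that standard
chain.

If $i \geq 2$, then $(V,B,p,q)$ is thus a tailed chain of type $i-1$.  If $i = 1$, then $p \cup q$ is disjoint from $B$.  In that case the
family $B,p,q$ does not fill, and its class is $0$.  In both cases $\Symb{V}{[B,p,q]} = t_{i-1}$.  In the same way
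$\Symb{V}{[B,p',q]} = t_{i+1}$, and the lemma follows.
\end{proof}

\section{Proof of main theorem}
\label{section:mainproof}

It remains to show that Propositions \ref{proposition:shuffle} and \ref{proposition:pants} force every $c(m)$ to vanish.

\subsection{Skeletons}
The {\em skeleton} of a planar matching is the planar matching obtained by deleting all of its leaves at once.  It may have leaves of
its own.  The genus of the skeleton is the number of finite arcs of the original matching that are not leaves.

Let $\kappa$ be a planar matching of genus $s$.  A gap of $\kappa$ is {\em inner} if its two ends are joined by a leaf of $\kappa$.  For a
sequence $n = (n_0,\ldots,n_{2s+1})$ of nonnegative integers, let $\kappa(n)$ be obtained by inserting $n_i$ leaves side by side in gap
$i$, for every $i$.  The matchings with skeleton $\kappa$ are exactly the $\kappa(n)$ with $n_i \geq 1$ for all inner gaps $i$.  Writing
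$|n| = \sum n_i$, define a polynomial with coefficients in $A$ by
\[P_{\kappa}(y_0,\ldots,y_{2s+1}) = \sum_{|n| = g-s} c(\kappa(n))\, y_0^{n_0} \cdots y_{2s+1}^{n_{2s+1}}.\]
Write $\partial_i = \partial/\partial y_i$, and set
\[Q_{\kappa} = \Big(\prod_{i \text{ inner}} \partial_i\Big) P_{\kappa}.\]
Thus $Q_{\kappa} \neq 0$ if and only if $c(m) \neq 0$ for some $m$ with skeleton $\kappa$.

\begin{definition}
A planar matching $\kappa$ is {\em extremal} if $Q_{\kappa} \neq 0$, its genus is as large as possible subject to this, and its number of
nested pairs of finite arcs is as large as possible subject to both conditions.
\end{definition}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:vanish}]
Suppose that $A \neq 0$.  The $c(m)$ span $A$, so there is an extremal matching $\kappa$.  Let $s$ be its genus, and write $P = P_{\kappa}$ and
$Q = Q_{\kappa}$.

Consider $n$ with $|n| = g-s-1$ and with $n_i \geq 1$ for all inner gaps $i$.  We apply Proposition \ref{proposition:pants} to $\kappa(n)$.
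Inserting a new leaf inside a leaf of $\kappa(n)$ produces a skeleton of genus $s+1$, so by extremality these terms vanish.  Of the other gaps
of $\kappa(n)$, exactly $n_i+1$ lie in gap $i$ of $\kappa$, and their numbers have the same parity as $i$.  Let $\delta_i$ be the
$i^{\text{th}}$ standard basis vector.  For $\epsilon \in \{0,1\}$, we get
\[\sum_{i \equiv \epsilon \ (\text{mod } 2)} (n_i+1)\, c(\kappa(n+\delta_i)) = 0.\]
The left side is the coefficient of $y^n$ in $\sum_{i \equiv \epsilon} \partial_i P$.  Differentiating in all the inner variables, we deduce that
\begin{equation}
\label{eqn:translation}
\sum_{i \text{ even}} \partial_i Q = 0 \quad \text{and} \quad \sum_{i \text{ odd}} \partial_i Q = 0.
\end{equation}

If $s = 0$, then $Q = P$ is homogeneous of degree $g$ in $y_0$ and $y_1$.  By \eqref{eqn:translation} it is constant, so it is $0$.  This is a
contradiction.

If $s \geq 1$, then $\kappa$ has an inner gap $j$.  Let $\theta$ be the linear reflection of $\Q^{2s+2}$ that replaces the coordinate $y_j$ with
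$y_{j-1}+y_{j+1}-y_j$ and fixes the other coordinates.  Lemma \ref{lemma:flip} below says that $Q \circ \theta = -Q$.  By \eqref{eqn:translation}, the
polynomial $Q$ is invariant under translation in the direction
\[\omega = \sum_{i \equiv j \ (\text{mod } 2)} \delta_i.\]
It is therefore also invariant under translation in the direction $\theta(\omega) = \omega - 2\delta_j$, and hence in the direction $\delta_j$.  In other
words, $Q$ does not depend on $y_j$.  But then $Q = Q \circ \theta = -Q$, so $Q = 0$.  This is again a contradiction.  We conclude that
$\HH^{4g-5}(\cH_g;\Q) \cong A = 0$.
\end{proof}

\begin{lemma}
\label{lemma:flip}
Let $\kappa$ be extremal, let $j$ be an inner gap of $\kappa$, and let $\theta$ be the reflection that replaces $y_j$ with $y_{j-1}+y_{j+1}-y_j$.  Then
$Q_{\kappa} \circ \theta = -Q_{\kappa}$.
\end{lemma}
\begin{proof}
Let $s$ be the genus of $\kappa$, let $P = P_{\kappa}$, and let $\alpha$ be the leaf of $\kappa$ over gap $j$.  The gaps $j-1$ and $j+1$ are not inner.
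Choose nonnegative integers $k$ and $\nu_i$ for $i \neq j$ whose sum is $g-s$, with $\nu_i \geq 1$ for all inner gaps $i \neq j$.  We apply Proposition
\ref{proposition:shuffle} to the following pairing.
\begin{itemize}
\item To form the lower line, take $\kappa$, insert $\nu_i$ leaves in gap $i$ for each $i \neq j$, and merge the two ends of $\alpha$ to a single point $v$.
\item The upper line consists of a point $u$ followed by $k$ leaves side by side.
\item The points $u$ and $v$ are paired, and we continue to call this pair $\alpha$.
\end{itemize}
Placing the entire upper line immediately before $v$ gives a planar matching, so the proposition applies.  We refer to the inserted leaves as the
upper and lower leaves.

The shuffles in which $u$ and $v$ are adjacent cancel in pairs, since exchanging $u$ and $v$ changes the sign but not the matching.  Consider any other
shuffle $\pi$ with $c(m_{\pi}) \neq 0$.  None of the $s$ finite arcs coming from $\kappa$ is a leaf of $m_{\pi}$.  Indeed, $\alpha$ is not a leaf by assumption, and
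each of the others encloses a lower point.  Since $s$ is maximal, all upper and lower leaves remain leaves in $m_{\pi}$.  The skeleton of $m_{\pi}$ is thus
obtained from $\kappa$ by moving one end of $\alpha$.

By planarity, an arc of this skeleton encloses $\alpha$ exactly when it encloses $v$, just as in $\kappa$.  If $\alpha$ enclosed another arc of the skeleton, then
the skeleton would have more nested pairs than $\kappa$, contrary to extremality.  So the skeleton is $\kappa$, and $u$ lies in gap $j-1$ or gap $j+1$ of
the lower line.  Because all the leaves are intact, $\sgn(\pi) = (-1)^{j-1}$ in the first case and $\sgn(\pi) = (-1)^j$ in the second.

We now count these shuffles.  The point $u$ divides the lower leaves of its gap into two groups.  The upper leaves are distributed among the gaps to
the right of $u$, and in each gap they are interleaved arbitrarily with the lower leaves.  By the binomial theorem, the sum of $c(m_{\pi})$ over the
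shuffles with $u$ in gap $j-1$ is the coefficient of $z^k \prod_{i \neq j} y_i^{\nu_i}$ in
\[P_{-} = P(y_0,\ldots,y_{j-1},\ y_{j-1}+z,\ y_{j+1}+z,\ldots,y_{2s+1}+z).\]
For $u$ in gap $j+1$, it is the same coefficient in
\[P_{+} = P(y_0,\ldots,y_{j-1},\ y_{j+1},\ y_{j+1}+z,\ldots,y_{2s+1}+z).\]
Here the middle displayed entry is the $j^{\text{th}}$ argument of $P$.  The monomials of $P$ not involving that argument account for shuffles with
$u$ adjacent to $v$, which we have already removed.  They contribute equally to $P_{-}$ and $P_{+}$, so they do not affect the difference.

Proposition \ref{proposition:shuffle} thus says that $P_{-} - P_{+}$ has no monomial that is divisible by all the inner variables $y_i$ with $i \neq j$.  Let
$P'$ be the result of differentiating $P$ once in each of these variables.  We obtain
\[P'(\ldots,y_{j-1},\ y_{j-1}+z,\ y_{j+1}+z,\ldots) = P'(\ldots,y_{j-1},\ y_{j+1},\ y_{j+1}+z,\ldots).\]
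As $z$ and the $y_i$ with $i \neq j$ vary, the argument on the left ranges over all of $\Q^{2s+2}$, and the argument on the right is its image under $\theta$.
Hence $P' \circ \theta = P'$.  Differentiating with respect to $y_j$ gives $Q_{\kappa} \circ \theta = -Q_{\kappa}$.
\end{proof}

\end{document}
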